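# Critical polarization angle for the buckling of stripes in antiparallel dipolar binary condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that stripes in an antiparallel dipolar mixture corrugate when the polarization is turned toward the normal of the plane. We solve this instability for a planar condensate with thin domain walls, at any population imbalance and for any fixed axial profile. Stripes whose period is optimal at tilt $\alpha_0$ buckle below an explicit critical angle, which always satisfies $\sin^2\alpha_c<\frac13\sin^2\alpha_0$. The constant $1/3$ is optimal. The fastest mode bends all walls in phase, and its growth rate has a closed form. We prove that the threshold is sharp for the nonlinear Gross–Pitaevskii equations. Above $\alpha_c$ the stripes survive any downward quench or ramp for all time. After a quench below $\alpha_c$, a small corrugation grows at the predicted rate until it reaches a fixed fraction of the period.

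## I. Introduction

Long-range dipolar forces frustrate phase separation in a binary Bose–Einstein condensate and produce patterns familiar from ferrofluids [1,2]. For antiparallel dipoles normal to the plane, the excitations of the spin-stripe phase [3] and the ground states of imbalanced mixtures [4] have been computed numerically. The sound modes and elastic constants of tilted single-component supersolids have also been obtained [5].

Zhang *et al.* [6] introduced the polarization angle as a dynamical control of the antiparallel mixture. In their simulations, stripes prepared at $\alpha=\pi/3$ develop mushrooms and then labyrinths when $\alpha$ is quenched or ramped to zero, and tighter axial confinement speeds this up. They attribute the effect to a roton, but give no threshold, growth rate or selected wavelength.

The classical counterpart is the undulation of layers that are wider than their preferred spacing [7], which is seen in magnetic stripe domains [8]. For ferrofluid stripes in a normal field, Cebers [9] showed that the effective tension vanishes at the optimal period and that a stronger field causes undulations. Sharp-interface hydrodynamics has been applied to single condensate interfaces [2,10]. The mechanism found below is this classical one.

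In this paper we determine how the tilt controls it. We obtain the critical angle, the optimal bound $\sin^2\alpha_c<\frac13\sin^2\alpha_0$ and the growth rates. We then prove stability above the threshold and instability below it for the Gross–Pitaevskii (GP) equations themselves. To our knowledge these results are new. The proof uses the phase indicator of Baldo [11], a relative energy of the kind introduced for the Allen–Cahn equation by Fischer, Laux and Simon [12], and the bootstrap of Guo and Strauss [13].

Section II defines the model. Section III gives the critical angle and states the GP result, which is proved in Sec. IV. Section V treats the trap aspect ratio, and Sec. VI concludes.

## II. Formulation

We write $\Psi_i=\psi_i(x,y)\varphi(z)$ with a fixed normalized axial profile $\varphi$. Let $n_i=|\psi_i|^2$, $n=n_1+n_2$ and $s=n_1-n_2$. The moments are $\pm\mu(\sin\alpha,0,\cos\alpha)$. The planar contact couplings are $g_{11}=g_{22}=g$ and $g_{12}$, and $g_D=\mu_0\mu^2\int\varphi^4$.

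Averaging the dipolar kernel over the axial wave number $\kappa$ gives the following interaction for $s$:

$$
g_D\left[\int_0^\infty\frac{k_x^2\sin^2\alpha+\kappa^2\cos^2\alpha}{|\mathbf k|^2+\kappa^2}\,w(\kappa)\,d\kappa-\frac13\right],\qquad w=\frac{|\widehat{\varphi^2}|^2}{\pi\int\varphi^4}.
$$

Here $\int w=1$. We define the layer thickness $l$ by $l^{-2}=\int\kappa^2w<\infty$. For a Gaussian profile it is the oscillator length.

The local terms combine into $\frac12g_nn^2+g_sn_1n_2$, where $g_n=g-g_D/3$ and $g_s=g_{12}-g+2g_D/3$. We assume that both are positive, as they are for the couplings of Ref. [6].

Let $n_0$ be the mean density, $L$ the stripe period, $\xi=\hbar/\sqrt{mg_sn_0}$ the wall width, and $\varepsilon=\xi/L$. We measure lengths in $L$, densities in $n_0$, energy per area in $\varepsilon g_sn_0^2$, and time in $L\sqrt{m/(\varepsilon g_sn_0)}$. Up to phase rotations, the GP equations are

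$$
i\sqrt\varepsilon\,\partial_t\psi_i=\frac{\delta E}{\delta\psi_i^*},\qquad E=\int e+\frac12\int s\,Us,\qquad e=\frac\varepsilon2|\nabla\psi|^2+\frac W\varepsilon. \tag{1}
$$

Here $W=\frac\beta2(n-1)^2+n_1n_2$ with $\beta=g_n/g_s$, and

$$
U(\mathbf k)=\int\frac{k_x^2\sin^2\alpha+\kappa^2\cos^2\alpha}{|\mathbf k|^2+\kappa^2}\,d\nu(\kappa),\qquad d\nu=\frac{g_D}{\varepsilon g_s}\,w\,d\kappa. \tag{2}
$$

Since $\int s$ is conserved, we set $U(\mathbf 0)=0$. We work with smooth solutions in a periodic box of size $L_x\times N$, with $N$ an integer.

Let "dist" denote distance in the quadrant $\rho=(|\psi_1|,|\psi_2|)$ with line element $\sqrt{2W}\,|d\rho|$. The wall tension is $\sigma=\mathrm{dist}((1,0),(0,1))$, which depends only on $\beta$.

The reference pattern $s_*(y)=\pm1$ has $2N$ straight walls $y_j$. It jumps from $-\eta_j$ to $\eta_j=(-1)^j$ at $y_j$. The stripe widths $w_1$ and $w_2=1-w_1$ are fixed by the populations. The sharp-wall energy of this pattern is

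$$E_*=2NL_x\sigma+\tfrac12\int s_*Us_*.$$

## III. Dynamics of stripe phases

### A. Critical polarization angle

Displace wall $j$ by $u_je^{ikx}$, with $k\ne0$. We show in Sec. IV that the GP dynamics follows

$$
\mathsf M(|k|)\,\ddot u=-\mathsf K(k)\,u. \tag{3}
$$

The mass and stiffness matrices are

$$
b^\dagger\mathsf M(R)b=\min\Big\{\int_0^N\big(|h|^2+R^{-2}|h'|^2\big)dy:\ h(y_j)=b_j\Big\}, \tag{4}
$$

$$
\mathsf K_{ij}(k)=\sigma k^2\delta_{ij}+4\eta_i\eta_jG_k(y_i-y_j)-4\delta_{ij}\sum_m\eta_j\eta_mG_0(y_j-y_m), \tag{5}
$$

where $G_k(y)=N^{-1}\sum_{q\in2\pi\mathbb Z/N}U(k,q)e^{iqy}$. We first solve this system. Define

$$
M(R)=\frac{\tanh\frac{Rw_1}2+\tanh\frac{Rw_2}2}{R},\qquad \theta(R)=\frac{2}{\coth\frac{Rw_1}2+\coth\frac{Rw_2}2},\qquad F(R)=\frac{\theta(R)}R .
$$

A stripe of width $w_i$ with end values $b,b'$ contributes

$$\frac1{2R}\Big[\tanh\tfrac{Rw_i}2\,|b+b'|^2+\coth\tfrac{Rw_i}2\,|b-b'|^2\Big]$$

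to Eq. (4). Hence $M(R)\le\mathsf M(R)\le2/(R^2F(R))$. The lower bound is attained only on constant vectors, and the upper bound only on multiples of $\eta$.

Let $Y_R$ be the periodic Green function of $R^2-\partial_y^2$. By the variational principle, the matrix $\mathsf Y(R)_{ij}=Y_R(y_i-y_j)$ is the inverse of $R^2\mathsf M(R)$. Therefore

$$
\mathsf Y(R)\ge\tfrac12F(R),\quad\text{with equality only on multiples of }\eta. \tag{6}
$$

Since $s_*'=2\sum_j\eta_j\delta(y-y_j)$, the equality case gives

$$
\sum_q\frac{q^2|\hat s_*(q)|^2}{q^2+R^2}=4F(R). \tag{7}
$$

With $R=\sqrt{k^2+\kappa^2}$, set

$$
B(k)=2\int F(R)\,d\nu,\qquad D(k)=\frac2{k^2}\int\kappa^2\,[F(\kappa)-F(R)]\,d\nu. \tag{8}
$$

By Eq. (7), $F$ is a decreasing convex function of $R^2$. Thus $D$ decreases to zero as $|k|$ grows, starting from $D(0)=\int(F-\theta')\,d\nu$.

**The prepared period.** Stretching the pattern by a factor $\ell$ at tilt $\alpha_0$ gives the energy per area $2\sigma/\ell+\frac12\sum_q|\hat s_*(q)|^2U(0,q/\ell)$. By Eq. (7), this is stationary at $\ell=1$ exactly when

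$$
\sigma=\cos^2\alpha_0\,D(0). \tag{9}
$$

The function $\theta$ is a harmonic mean of concave functions, so it is concave. Hence $\theta-\kappa\theta'$ increases from $0$ to $1$. In physical units, the right side of Eq. (9) therefore increases with $L$ from $0$ to $\infty$, and Eq. (9) selects a unique optimal period.

**Theorem 1.** *Let the period be optimal at $\alpha_0\in(0,\pi/2)$, with any $w_1\in(0,1)$ and any axial profile.*

*(a) For $k\neq0$, the lowest eigenvalue of $\mathsf K(k)$ at tilt $\alpha$ is*

$$
\Lambda(k)=k^2\big[\cos^2\alpha_0\,D(0)-\cos^2\alpha\,D(k)+\sin^2\alpha\,B(k)\big]. \tag{10}
$$

*If $\Lambda(k)<0$, the fastest solution of Eq. (3) moves all walls in phase. Its growth rate satisfies $\gamma(k)^2=-\Lambda(k)/M(|k|)$.*

*(b) Exponentially growing modes exist if and only if $\alpha<\alpha_c$, where*

$$
\sin^2\alpha_c=\max_{k\ge0}\frac{D(k)-\cos^2\alpha_0\,D(0)}{D(k)+B(k)}. \tag{11}
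$$

*(c) The critical angle obeys*

$$
0<\sin^2\alpha_c<\tfrac13\sin^2\alpha_0, \tag{12}
$$

*and $\sin^2\alpha_c\to\frac13\sin^2\alpha_0$ as $L/l\to\infty$.*

*Proof.* We have $G_k=\int(k^2\sin^2\alpha+\kappa^2\cos^2\alpha)\,Y_R\,d\nu$, up to an additive constant when $k=0$. Inserting Eq. (6) into Eq. (5) gives

$$\mathsf K(k)\ge k^2\big[\sigma+\sin^2\alpha\,B-\cos^2\alpha\,D\big],$$

with equality on constant vectors. Constant vectors also minimize $\mathsf M$, so they maximize $-b^\dagger\mathsf Kb/b^\dagger\mathsf Mb$ whenever $\Lambda<0$. This proves (a). Solving $\Lambda<0$ for $\sin^2\alpha$ gives (b).

For (c), we claim that $D(k)<B(k)/2$. For $k\neq0$ and fixed $\kappa$, this amounts to

$$
2\kappa\,\theta(\kappa)<\Big(R+\frac{\kappa^2}R\Big)\theta(R).
$$

That inequality holds because $\theta$ increases and $R+\kappa^2/R\ge2\kappa$. For $k=0$ the claim follows from $D(0)=B(0)/2-\int\theta'd\nu$.

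Since $D(k)\le D(0)$, the ratio in Eq. (11) is at most

$$\sin^2\alpha_0\,\frac{D(k)}{D(k)+B(k)}<\tfrac13\sin^2\alpha_0.$$

The ratio is negative for large $k$, so its maximum is attained. At $k=0$ it equals $\sin^2\alpha_0\,D(0)/[D(0)+B(0)]>0$. This proves Eq. (12).

Finally, the density of $\nu$ is largest at $\kappa=0$ and extends to $\kappa\sim L/l$. In units of that maximum, $\int\theta'd\nu\le1$, while $B(0)$ diverges as $2\ln(L/l)$. Thus $D(0)/B(0)\to1/2$, which gives the limit. Every value of $L/l$ occurs, because Eq. (9) can be met by adjusting $g_D/(\varepsilon g_s)$. ∎

The same use of Eq. (6) shows that $\mathsf K(0)$ is positive definite on vectors orthogonal to both $\eta$ and the constants.

At $\alpha=0$ the unstable band is an interval $0<|k|<k_c$. In this regime the instability therefore belongs to the bending branch of the stripes and needs no roton minimum. Population imbalance changes the growth rate, but never makes a pinching mode the fastest one.

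### B. Quench and ramp of the polarization angle

A GP state does not remain stationary when $\alpha$ changes, and its walls need not be graphs. We therefore need a measure of its distance from straight stripes.

Let $d(y)$ be the distance to the nearest wall, and let $I_j$ be the interval of points nearest to $y_j$. On the stripe from $y_j$ to $y_{j+1}$, define

$$\zeta(y)=\eta_j\cos\frac{\pi(y-y_j)}{y_{j+1}-y_j}.$$

Set $\delta s=s-s_*$ and

$$
\chi=\frac2\sigma\min\{\mathrm{dist}(\rho,(0,1)),\sigma\}-1,\qquad r=e-\frac\sigma2\,\zeta\,\partial_y\chi .
$$

The density $r$ is nonnegative, as shown in Sec. IV. The distance $\mathcal A$ is defined by

$$
\mathcal A^2=\mathcal R+\mathcal U+\mathcal V,\qquad \mathcal R=\int r,\quad\mathcal U=\tfrac12\int\delta s\,U\delta s,\quad\mathcal V=\int d\,|\chi-s_*| .
$$

The displacement of wall $j$ is

$$
H_j(x,t)=-\frac{\eta_j}2\int_{I_j}(\chi-s_*)\,dy=\sum_k\hat H_j(k,t)\,e^{ikx}.
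$$

Replacing $\chi$ by the observable $s$ changes $\hat H_j$ by only $O(\sqrt\varepsilon)$.

We allow any Lipschitz, nonincreasing protocol $\alpha(t)\le\alpha_0$ that equals $\alpha_f$ for $t\ge t_r$. A sudden quench is the case $t_r=0$. In the box, we compute $\alpha_c$ from Eq. (11) using the allowed $k\ne0$. This value tends to that of Theorem 1 as $L_x\to\infty$. We assume

$$
\int\kappa^2d\nu\le M_0,\qquad\sin^2\alpha\int d\nu\le M_0. \tag{13}
$$

The second bound is required at $\alpha(0)$ in parts (a) and (c) below, and only at $\alpha_f$ in part (b).

By a *relaxed stripe state* we mean a real, $x$-independent state $\psi^0(y)$ with $\int\delta s=0$ and $\mathcal A^2=O(\varepsilon)$. Section IV D shows that the low-energy straight stripes at $\alpha_0$ are of this kind.

**Theorem 2.** *There are constants $a_*,C>0$, independent of $\varepsilon$, $a$ and $t$, with the following properties. Let $\varepsilon^{1/3}\le a\le a_*$. Let $\psi$ solve Eq. (1) with real initial data satisfying $\int\delta s=0$ and $\mathcal A(0)\le a$.*

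*(a) Fix an allowed $k\ne0$ and a number $\gamma>0$ no smaller than any growth rate at $\alpha_f$. Let $u$ solve Eq. (3) along the protocol, with $u(0)=\hat H(k,0)$ and $\dot u(0)=0$. As long as $ae^{\gamma t}\le a_*$,*

$$
|\hat H(k,t)-u(t)|\le C\,(ae^{\gamma t})^{8/7}. \tag{14}
$$

*(b) If $\alpha_f>\alpha_c$, then at every $t\ge0$ some translate of $\psi(t)$ has $\mathcal A\le Ca$, whatever the ramp time.*

*(c) Suppose instead that the angle is quenched to $\alpha_f<\alpha_c$. Let $k_m$ be the fastest allowed wave number and $\gamma_m$ its growth rate. For the initial state $\psi^0(y-a\cos k_mx)$, with $\psi^0$ a relaxed stripe state,*

$$
\hat H_j(k_m,t)=\tfrac a2\cosh\gamma_mt+O\big((ae^{\gamma_mt})^{8/7}\big)
$$

*as long as $ae^{\gamma_mt}\le a_*$. The corrugation thus reaches a size independent of $a$ and $\varepsilon$ at time $\gamma_m^{-1}\ln(1/a)+O(1)$.*

The constants depend on $\beta$, $w_1$, the box, $\alpha_0$ and $M_0$. In (a) and (c) they also depend on $k$, $\gamma$ and $t_r$. In (b) they depend on a lower bound for the positive stiffness eigenvalues.

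For $\alpha_0=\pi/3$, Eq. (12) gives $\alpha_c<\pi/6$. The 100 ms ramp of Ref. [6] passes $\pi/6$ at 50 ms, and its imbalanced stripes deform visibly near 60 ms. This comparison is only indicative, since that cloud is trapped and three-dimensional.

## IV. Derivation from the Gross–Pitaevskii equations

We write $\lesssim$ for inequalities with such constants, and assume that $\mathcal A$ and $\varepsilon$ are small. The symbols $\mathcal R(x)$ and $\mathcal V(x)$ denote the integrals over $y$ alone. Define the currents $J_i=\sqrt\varepsilon\,\mathrm{Im}\,\psi_i^*\nabla\psi_i$ and the stress $T_{ab}=\varepsilon\,\partial_a\psi\cdot\partial_b\psi$, using the real inner product on $\mathbb C^2$.

### A. Shape of the walls

The two zeros of $W$ are nondegenerate, and $W$ grows like $n^2$. Hence

$$1-\chi^2\lesssim W,\qquad\big|n_{1,2}-\tfrac12(1\pm\chi)\big|\lesssim\sqrt W.$$

For every direction $v$, the definition of $\chi$ gives $\frac\sigma2|v\cdot\nabla\chi|\le\sqrt{2W}\,|v\cdot\nabla\rho|\le\sqrt{2W}\,|v\cdot\nabla\psi|$. So at almost every point, $\frac\sigma2\nabla\chi=Z\cdot\nabla\psi$ for some $Z\in\mathbb C^2$ with $|Z|\le\sqrt{2W}$. Completing the square gives

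$$r\ge\frac\varepsilon2|\partial_x\psi|^2+\frac1{2\varepsilon}|\varepsilon\partial_y\psi-\zeta Z|^2.$$

We also have $e\ge\frac\sigma2|\nabla\chi|+\sum_i|J_i|^2/2n_i$ and $1-|\zeta|\gtrsim d^2$. Together these yield

$$
d^2e\lesssim r,\qquad\sum_i\frac{|J_i|^2}{2n_i}\le r,\qquad|\partial_x\chi|\lesssim\sqrt{er},\qquad\Big|T_{xy}-\frac\sigma2\zeta\,\partial_x\chi\Big|\le r. \tag{15}
$$

In particular, $d\,|\partial_x\chi|\lesssim r$.

Integration by parts gives $\int e\,dy\le\mathcal R(x)+C$. Thus $\int W\lesssim\varepsilon$, and $n_{1,2}$ differ from $\frac12(1\pm\chi)$ by $O(\sqrt\varepsilon)$ in $L^2$. Also $\int d\,|s-\chi|\lesssim\int d\sqrt W\lesssim\sqrt\varepsilon\,\mathcal A$.

Freezing a test function $\Theta$ at the nearest wall gives

$$
\int\Theta\,\delta s=-2\sum_j\eta_j\int\Theta(x,y_j)H_j\,dx+O\big(\|\partial_y\Theta\|_\infty\mathcal A^2+\|\Theta\|_\infty\sqrt\varepsilon\big). \tag{16}
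$$

The deviations of $2n_1$ and $-2n_2$ from their reference values obey the same formula.

**Lemma 1.** *Let $\chi^\sharp$ be the $\pm1$ pattern with walls at $y_j+H_j(x)$. For $Q\geq1$,*

$$
\sup|H_j|+\int|\chi-s_*|\lesssim\mathcal A,\qquad\sum_{|k|>Q}|\hat H|^2\lesssim\frac{\mathcal A^2}Q,\qquad\int d\,|\chi-\chi^\sharp|\lesssim\mathcal A^4+\varepsilon .
$$

*Proof.* Since $|\mathcal V'(x)|\le\int d\,|\partial_x\chi|\,dy\lesssim\mathcal R(x)$, we have $\sup_x\mathcal V(x)\lesssim\mathcal A^2$. Because $|\chi-s_*|\le2$, we also have $(\int|\chi-s_*|\,dy)^2\lesssim\mathcal V(x)$. This proves the first bound.

By Eq. (15), $|H_j'|\lesssim\sqrt{\mathcal R(x)}+\mathcal R(x)$. So $H_j'$ is the sum of a function of $L^2$ norm $O(\mathcal A)$ and one of $L^1$ norm $O(\mathcal A^2)$. Taking Fourier coefficients gives the second bound.

For the third, the lines $x$ with $\mathcal R(x)\ge\sigma/2$ have measure $O(\mathcal A^2)$, and each contributes $O(\mathcal A^2)$.

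Consider any other line. Where $\eta_j\partial_y\chi<0$ in $I_j$, we have $r\ge\frac\sigma2|\partial_y\chi|$. The total decrease of $\eta_j\chi$ in $I_j$ is therefore less than $1$. Let $\bar y$ be the first point where $\eta_j\chi\ge1/2$, or the upper end of $I_j$ if there is none. Then $\eta_j\chi<1/2$ below $\bar y$ and $\eta_j\chi>-1/2$ above it, so

$$|\eta_j\chi-\mathrm{sgn}(y-\bar y)|\le2(1-\chi^2)\lesssim W.$$

The integral of $W$ along this line is $O(\varepsilon)$. Hence $\bar y=y_j+H_j+O(\varepsilon)$ and $\int|\chi-\chi^\sharp|\,dy\lesssim\varepsilon$. ∎

### B. Energy

Let $X=E-E_*$ and $\Phi_*=Us_*$. By reflection symmetry, $\Phi_*$ takes the same value $\Phi_w$ on all walls. By Eq. (13), $\Phi_*'$ is bounded and Lipschitz.

**Lemma 2.** *(i) We have $X\lesssim\mathcal A^2+\varepsilon$. There is a $Q_0$ such that, for $Q\ge Q_0$,*

$$\mathcal A^2\le2X+C\Big(\sum_{|k|\le Q}|\hat H|^2+\varepsilon\Big).$$

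*(ii) Along a solution, $\dot X\lesssim(\mathcal A^2+\varepsilon)\,|d\sin^2\alpha/dt|$.*

*(iii) For each $\delta>0$ there is a $Q\ge Q_0$ such that, for small $\mathcal A$,*

$$
X\ge\frac{L_x}2\sum_{|k|\le Q}\hat H^\dagger\mathsf K\hat H-\delta\mathcal A^2-C_\delta(\mathcal A^3+\varepsilon).
$$

*Proof.* (i) Integrating by parts and using $\int\delta s=0$, we find

$$
X=\mathcal R+\mathcal U-\frac\sigma2\int\zeta'(\chi-s_*)+\int(\Phi_*-\Phi_w)\,\delta s .
$$

Both $|\zeta'|$ and $|\Phi_*-\Phi_w|$ are $O(d)$, so the last two terms are $O(\mathcal V+\sqrt\varepsilon\mathcal A)$. Lemma 1 gives

$$\mathcal V=\sum_j\int H_j^2\,dx+O(\mathcal A^4+\varepsilon).$$

The modes with $|k|>Q$ are absorbed using the second bound of Lemma 1.

(ii) We have $\dot X=\int\delta s\,\dot Us_*+\frac12\int\delta s\,\dot U\delta s$. The first term is bounded as in (i). In the second, the part containing $k_x^2$ is nonpositive because $\alpha$ decreases. The remainder is at most $|d\sin^2\alpha/dt|\;\mathcal U/\cos^2\alpha_0$.

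(iii) We bound the three contributions to $X$ separately.

*Local energy.* Let $p_j$ be the derivative of the part of $H_j$ with $|k|\le Q$, so that $|p_j|\le C_Q\mathcal A<1$. Take a smooth $\tilde\zeta(y)$ with $|\tilde\zeta|\le1$ that equals $\eta_j$ near $y_j$ and vanishes at the ends of $I_j$. In $I_j$,

$$
e\ge\frac\sigma2\tilde\zeta\Big(\sqrt{1-p_j^2}\;\partial_y\chi-p_j\,\partial_x\chi\Big).
$$

On the support of $\tilde\zeta'$ we have $\chi^\sharp=s_*$. By Lemma 1, $\int_{I_j}\tilde\zeta\,\partial_y\chi\,dy$ therefore equals $2$ up to $O(\mathcal A^4+\varepsilon)$ in $L^1(dx)$. By Eq. (15), $-\int_{I_j}\tilde\zeta\,\partial_x\chi\,dy=2H_j'+O(\mathcal R(x))$. Since $\int p_jH_j'=\int p_j^2$,

$$
\int e\ge2NL_x\sigma+\frac\sigma2\sum_j\int p_j^2\,dx-C_Q(\mathcal A^3+\varepsilon).
$$

*Linear dipolar term.* Replacing $s$ by $\chi^\sharp$ and expanding $\Phi_*$ about each wall gives

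$$\int(\Phi_*-\Phi_w)\,\delta s=-\sum_j\eta_j\Phi_*'(y_j)\int H_j^2\,dx+O(\mathcal A^3+\varepsilon+\sqrt\varepsilon\mathcal A).$$

Here $\Phi_*'(y_j)=2\sum_m\eta_mG_0(y_j-y_m)$.

*Quadratic dipolar term.* Since $U\ge0$, we may keep only the modes $|k|\le Q$, $|q|\le Q'$ in $\mathcal U$. For these, Eq. (16) gives

$$\widehat{\delta s}(k,q)=-\frac2N\sum_j\eta_j\hat H_j(k)e^{-iqy_j}+O(Q'\mathcal A^2+\sqrt\varepsilon).$$

Because $U\le M_0(1+k^2)/q^2$, extending the resulting quadratic form to all $q$ costs $O(Q^2\mathcal A^2/Q')$.

These contributions reproduce the three terms of Eq. (5). Choose first $Q$ and then $Q'$ large. ∎

### C. Motion of the walls

Fix $k\ne0$ and a unit vector $b$, and let $h$ be the minimizer in Eq. (4) with $R=|k|$. Then $h''=k^2h$ within each stripe, and $(\mathsf Mb)_j$ is $-k^{-2}$ times the jump of $h'$ at $y_j$. The field

$$V=(ih'/k,\;h)\,e^{ikx}$$

is divergence free. Define the momenta $P(k)$ by $L_x\,b^\dagger P=\int(J_1+J_2)\cdot V^*$. By Eq. (15), $|P|\lesssim\mathcal A$.

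**Lemma 3.** *Suppose that $\mathcal A\le A$ on an interval $[t',t]$ of length at most $1$, where $A$ is small and $\varepsilon\le A^3$. Then, for fixed $k\neq0$,*

$$
\mathsf M\hat H\Big|_{t'}^t=\int_{t'}^tP+O(A^{3/2}),\qquad P\Big|_{t'}^t=-\int_{t'}^t\mathsf K\hat H+O(A^{8/7}). \tag{17}
$$

*For $k=0$, $\hat H$ changes by $O(A^{3/2})$.*

*Proof.* *Continuity equation.* Within each stripe, $V$ is the gradient of $h'e^{ikx}/k^2$. Let $\phi_i$ equal this potential on the stripes of component $i$, extended smoothly in $y$. Then

$$
\frac d{dt}\sum_i\int n_i\phi_i^*=\sum_i\int J_i\cdot\nabla\phi_i^*. \tag{18}
$$

By Eq. (16), the integral on the left is $L_x\,b^\dagger\mathsf M\hat H+O(A^{3/2})$. The right side differs from $L_x\,b^\dagger P$ only through atoms lying on stripes of the other component. By Lemma 1 their number is $O(A)$, so Eq. (15) and the Cauchy–Schwarz inequality bound the difference by $O(A^{3/2})$.

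For $k=0$ we use Eq. (18) with two other choices of $\phi_i$.

- Take $\phi_i=1$ on one stripe of component $i$ and $\phi_i=0$ on its other stripes, with the other function zero. This controls the change of $\hat H_{j+1}(0)-\hat H_j(0)$.
- Take $\phi_i$ equal to $y$ minus the stripe center on every stripe of component $i$. This controls the change of $\sum_j\hat H_j(0)$, because the total momentum is conserved and vanishes initially.

*Momentum equation.* The field $V$ has a tangential jump at each wall, so we smooth it on a scale $\ell$. In $I_j$, replace $h$ by $b_j+\vartheta(d/\ell)(h-b_j)$, where $\vartheta$ is smooth, vanishes on $[0,1]$ and equals $1$ beyond $2$.

The resulting field $V_\ell$ is bounded and divergence free, with $|\partial_xV_\ell|\lesssim1$ and $|\nabla V_\ell|\lesssim1/\ell$. It equals $(0,b_je^{ikx})$ for $d\le\ell$ and equals $V$ for $d\ge2\ell$. Using it changes $P$ by $O(A\sqrt{\ell+\sqrt\varepsilon})$.

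The pressure terms are gradients, so Eq. (1) gives exactly

$$
\frac d{dt}\int(J_1+J_2)\cdot V_\ell^*=\int T:\nabla V_\ell^*-\int s\,V_\ell^*\cdot\nabla Us .
$$

In the stress term, replace $V_\ell$ by $(0,b_je^{ikx})$ throughout $I_j$. The error is $O(\ell^{-1}\int_{d\ge\ell}e)=O(A^2/\ell^3)$. By Eq. (15), $\int_{I_j}T_{xy}\,dy=-\sigma H_j'+O(\mathcal R(x))$. The stress term is therefore

$$-L_x\,\sigma k^2\,b^\dagger\hat H+O(A^2/\ell^3).$$

In the dipolar term put $s=s_*+\delta s$. The part of order zero vanishes because $k\ne0$. The linear part is $-\int\Theta\,\delta s$, with

$$
\Theta=V_{\ell,y}^*\,\Phi_*'-2e^{-ikx}\sum_i\eta_ib_i^*\,G_k(y-y_i).
$$

By Eq. (13), $\Theta$ is Lipschitz uniformly in $\ell$. Equation (16) turns this part into $-L_x\,b^\dagger(\mathsf K-\sigma k^2)\hat H+O(A^{3/2})$.

It remains to bound the quadratic part $\int\delta s\,V_\ell^*\cdot\nabla U\delta s$. Set $f_\kappa=(\kappa^2-\Delta)^{-1}\delta s$ and $v_\kappa=\partial_xf_\kappa$, omitting the zero mode. Then

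$$
2\mathcal U\ge\int\big(\kappa^2\cos^2\alpha\,\|\nabla f_\kappa\|_2^2+\sin^2\alpha\,\|\nabla v_\kappa\|_2^2\big)\,d\nu .
$$

Lemma 1 gives $\|\delta s\|_2\lesssim A^{1/2}$. By Cauchy–Schwarz and Eq. (13), the $\cos^2\alpha$ term is $O(\|\delta s\|_2\sqrt{\mathcal U})=O(A^{3/2})$.

For the $\sin^2\alpha$ term we integrate by parts, using $\partial_x\delta s=(\kappa^2-\Delta)v_\kappa$ and $\nabla\cdot V_\ell=0$:

$$
-\int\delta s\,V_\ell^*\cdot\nabla\partial_xv_\kappa=\int(\nabla v_\kappa\otimes\nabla v_\kappa):\nabla V_\ell^*+\int\delta s\,\partial_xV_\ell^*\cdot\nabla v_\kappa .
$$

After integration against $\sin^2\alpha\,d\nu$, this is $O(A^2/\ell+A^{3/2})$.

The choice $\ell=A^{2/7}$ makes every error $O(A^{8/7})$. ∎

### D. Proof of Theorem 2

*(a)* Take $Q\ge Q_0$ larger than the given $|k|$. Let $z$ collect $\hat H(0)$ and the pairs $(\hat H,P)$ with $0<|k|\le Q$. Let $z_{\rm lin}$ solve Eq. (17) without error terms, with $\hat H(0)$ constant and the same initial data. The propagator of this finite system from $t'$ to $t$ is $O(e^{\gamma(t-t')})$. In particular, $|z_{\rm lin}|\le C_1ae^{\gamma t}$.

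Suppose that $|z|\le2C_1ae^{\gamma t}$ up to some time. The total variation of $\sin^2\alpha$ is at most $1$, so Lemma 2(i,ii) and Gronwall's inequality give $\mathcal A\lesssim ae^{\gamma t}$ up to that time. Applying Lemma 3 on successive unit intervals gives

$$
|z-z_{\rm lin}|\lesssim\sum_{0\le m\le t+1}e^{\gamma(t-m)}(ae^{\gamma m})^{8/7}\lesssim(ae^{\gamma t})^{8/7}.
$$

For $ae^{\gamma t}\le a_*$ with $a_*$ small, this improves the assumed bound on $z$ and keeps $\mathcal A$ small. Continuity in time then proves Eq. (14).

*(b)* Translate the reference pattern by $c=(2N)^{-1}\sum_j\hat H_j(0)=O(\mathcal A)$. This changes $\zeta$ by $O(d|c|+c^2)$ and $s_*$ by $O(|c|)$ in $H^{-1}$. So $\mathcal A$ grows by at most a constant factor, and $X$ is unchanged.

After the translation, $\sum_j\hat H_j(0)=O(\mathcal A^2)$. The constraint $\int\delta s=0$ gives $\sum_j\eta_j\hat H_j(0)=O(\sqrt\varepsilon)$. Up to these errors, $\hat H(0)$ lies in the subspace where $\mathsf K(0)$ is positive definite.

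In Lemma 2(iii) we may first lower $\mathcal U$ by replacing $\sin^2\alpha(t)$ with $\sin^2\alpha_f$. For $k\ne0$ the stiffness is then at least the value of $\Lambda(k)$ at $\alpha_f$, which is positive and grows with $|k|$. Combining parts (i) and (iii), with $\delta$ small, gives

$$
\mathcal A^2\le C(X+C\varepsilon). \tag{19}
$$

Part (ii) and Gronwall's inequality now give $X\lesssim a^2$ at all times, independently of $t_r$. The minimum of $\mathcal A$ over translations is continuous in time, so it stays small and Eq. (19) continues to apply.

*(c)* The estimates used for a translation also apply to the shear $y\mapsto y-a\cos k_mx$ of $\psi^0$. The additional $x$-derivatives contribute $O(a^2)$ to $\mathcal R$. They also contribute $O(a^2)$ to $\mathcal U$, because $\partial_xs=\partial_y(ak_m\sin(k_mx)\,s)$. Thus $\mathcal A(0)\lesssim a$ and $\hat H_j(k_m,0)=a/2+O(a^{3/2})$. Part (a) and Theorem 1(a) give the claim. ∎

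Finally, we check that the prepared stripes are relaxed stripe states. The energy-minimizing single wall approaches the pure phases exponentially [14]. Gluing copies of it, shifted by $O(\varepsilon)$ to fix $\int s$, gives $X=O(\varepsilon)$. For $x$-independent states, Eq. (19) involves only $\mathsf K(0)$ and so holds at $\alpha_0$. Hence every real $x$-independent state with $\int\delta s=0$, small $\mathcal A$ and $X=O(\varepsilon)$ has $\mathcal A^2=O(\varepsilon)$ after a translation.

## V. Trap-aspect-ratio effect

Thin walls arise in two ways. One is strong contact immiscibility, $g_D/g_s=O(\varepsilon)$, for which Eq. (13) holds at every tilt. The other is high density, $\xi\ll l$, with the equal scattering lengths of Ref. [6], for which $g_s=2g_D/3$. We now treat the second case.

Here $L\ll l$, so $\nu$ is concentrated at small $\kappa$, where

$$F(\kappa)=w_1w_2\Big(1-\tfrac1{12}w_1w_2\kappa^2+\dots\Big).$$

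Using $\int\kappa^2d\nu=g_DL^3/(g_s\xi l^2)$, Eq. (9) gives, to leading order,

$$
L^3=\frac{4\sigma\,\xi l^2}{w_1^2w_2^2\cos^2\alpha_0}. \tag{20}
$$

Thus $\varepsilon\propto(\xi/l)^{2/3}\to0$ while $\int\kappa^2d\nu$ stays bounded. Theorem 2 therefore covers the quench to $\alpha=0$.

After that quench, $U$ tends to a multiple of the Coulomb kernel $1/|\mathbf k|^2$. At the prepared period, the wall energy is twice the dipolar energy evaluated at $\alpha_0$. This is the equilibrium relation of nuclear pasta [15], which makes the analogy drawn in Ref. [6] quantitative.

For equal populations, let $\varkappa=kL/4$ in physical units. Equation (10) at $\alpha=0$ becomes

$$
\gamma^2=\Big(\frac{\hbar}{m\xi l}\Big)^2\,\frac{3(\varkappa-\tanh\varkappa)-\varkappa^3\cos^2\alpha_0}{2\tanh\varkappa}. \tag{21}
$$

For $\alpha_0=\pi/3$, the unstable band is $0<kL<11.1$. The fastest wavelength is about $0.84L$, with $\gamma_m\approx0.76\,\hbar/(m\xi l)$.

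At fixed column density $\xi\propto l^{1/2}$, so

$$L\propto l^{5/6},\qquad\gamma_m\propto l^{-3/2}.$$

For a Gaussian profile, $l\propto\lambda^{-1/2}$, where $\lambda$ is the trap aspect ratio. The stripe density then scales as $\lambda^{5/12}$ and the growth rate as $\lambda^{3/4}$. For a Thomas–Fermi profile, $l\propto\lambda^{-2/3}$, and the exponents are $5/9$ and $1$. Both cases agree with the trends reported in Ref. [6].

## VI. Conclusions

Stripes prepared at tilt $\alpha_0$ are too wide for any smaller tilt, and the remaining in-plane polarization resists their bending. The balance of these effects fixes the critical angle in Eq. (11). For every imbalance and axial profile it satisfies $\sin^2\alpha_c<\frac13\sin^2\alpha_0$, with an optimal constant. In the nonlinear GP dynamics, this angle separates stability for all time from exponential growth at an explicit rate.

The results concern a periodic plane with a frozen axial profile, thin walls, and seed amplitudes of at least $\varepsilon^{1/3}$ periods. At high density with equal scattering lengths, the growth estimate covers protocols with $\sin^2\alpha(0)=O(\varepsilon)$, including the full quench, but not a ramp that starts from a large tilt. We have not treated the radial trap or three-dimensional deformations of the walls. The later nonlinear stages, in which the corrugation becomes a labyrinth or a droplet array, remain open.
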